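\documentclass[12pt,letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\im}{Im}
\newcommand{\one}{\mathbf{1}}
\newcommand{\iu}{\boldsymbol{i}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\md}[1]{\langle #1 \rangle}
\newcommand{\type}[3]{\left( \begin{smallmatrix} #3\\ #1 \, #2 \end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
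\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf Convergence of $q$-traces of intertwining operators\\ without $C_2$-cofiniteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $V$ be any strongly finitely generated vertex operator algebra of CFT type. We prove that the $q$-trace of a product of $N$ (logarithmic) intertwining operators converges absolutely in the full region $1>|q_{z_1}|>\cdots>|q_{z_N}|>|q_\tau|>0$, provided that the inserted modules are $C_1$-cofinite and the modules in the loop are finitely generated. When all of the modules are $C_1$-cofinite, the sum extends to a multivalued analytic function on the region $\im\tau>0$, $z_i-z_j\notin\ZZ+\ZZ\tau$. We assume neither $C_2$-cofiniteness, nor unitarity, nor that any parameter is generic. The proof uses only genus-zero differential equations. We show that the equations for a product of $k$ intertwining operators have size polynomial in $k$, and we deduce a subexponential bound for the eigenvalues of zero modes. Finally, we show that the analogous convergence statement in genus two is false, already for a simple Virasoro vertex operator algebra.
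\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

In the vertex-operator-algebraic approach to conformal field theory, correlation functions first appear as formal series. On the sphere they are matrix coefficients of products of intertwining operators, and on the torus they are $q$-traces of such products. These series must be shown to converge before duality or modular transformations can be studied.

In genus zero, the natural hypothesis is $C_1$-cofiniteness of modules, a condition that goes back to Nahm \cite{Nahm}. Huang showed in \cite{H1} that it yields differential equations with regular singular points, and hence convergence. The Jacobi identity trades a mode $u_{-1}$ at one insertion for terms of lower weight at the others, so that all correlation functions reduce to finitely many. Tan carried this method over to products involving twisted modules in \cite{Tan}, and stressed that it requires no $C_2$-cofiniteness. In \cite{H4}, Huang proved that the $C_1$-cofinite modules for an arbitrary vertex operator algebra form a vertex tensor category.

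The genus-one theory has needed much stronger hypotheses. Zhu introduced $C_2$-cofiniteness in \cite{Zhu} in order to prove that traces of vertex operators converge. His theorem was extended to twisted modules in \cite{DLM}, to intertwining operators in \cite{M1,H2}, and to the logarithmic setting in \cite{M2,Fi,H3}. Gui proved convergence of sewing in every genus for $C_2$-cofinite algebras \cite{Gui}. For characters and traces of vertex operators, $C_2$-cofiniteness has been relaxed to quasi-lisse conditions \cite{AK,AvEL}. In all of these works, a finiteness condition produces a differential equation in the modulus. Such conditions fail for Heisenberg algebras, for universal Virasoro, affine and $W$-algebras, and for singlet algebras. For example, the Heisenberg characters $q^h/\eta(q)$ span an infinite-dimensional space.

For particular algebras outside this range, there are results obtained by special methods. These include heat equations and integral formulas for affine Lie algebras \cite{EK,FV}, probabilistic constructions for the Virasoro algebra with $c>25$ \cite{GKRV,BGKRX}, and estimates of Nekrasov's sums for Virasoro and $W_N$-algebras with generic weights \cite{LF1,LF2}. The basic general question has, to our knowledge, remained open: \emph{does $C_1$-cofiniteness, which gives convergence on the sphere, also give convergence on the torus and on surfaces of higher genus?}

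We answer this question for strongly finitely generated vertex operator algebras of CFT type. In genus one the answer is yes. We prove that $q$-traces of products of intertwining operators converge absolutely in the whole expected region when the inserted modules are $C_1$-cofinite and the modules in the loop are finitely generated (Theorem~\ref{thm:main}). If the latter are $C_1$-cofinite too, the sums extend analytically to all configurations of distinct points on all tori (Theorem~\ref{thm:extension}). This is the convergence and extension property for $q$-traces of \cite{H2}, with $C_2$-cofiniteness removed. It holds for Virasoro algebras at every central charge and for affine and principal $W$-algebras at every non-critical level. In genus two the answer is no (Theorem~\ref{thm:genus two}).

Since we have no differential equation in the modulus, we return to the genus-zero method of \cite{H1,Tan} and let the number $k$ of insertions grow. The trace of a zero mode $A$ on the $n$-th graded piece of a module is controlled by the eigenvalues of $A$. These are bounded by $\|A^k\|^{1/k}$ in any norm, and $A^k$ is a coefficient of a genus-zero $k$-point function. The differential equations for this function have exponentially many unknowns, but we show that their coefficients have norm polynomial in $k$. For each $r<1$, this gives
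\[
\|A^k\|\leq r^{-nk}\,e^{(k+1)^C}\,(n+k+1)^{C(n+k)} .
\]
For fixed $k$, the last factor grows too quickly to be useful. If $k$ is a small power of $n$, however, the $k$-th root of the right-hand side is $r^{-n}e^{o(n)}$, which is what convergence requires. The reduction by the Jacobi identity is that of Huang and Tan. The uniformity in $k$ and the passage to traces are the new ingredients.

After fixing notation in Section~\ref{sec:notation}, we construct norms on modules in Section~\ref{sec:norms}. In Section~\ref{sec:DEs}, we derive the differential equations and the uniform genus-zero estimate. Convergence of $q$-traces is proved in Section~\ref{sec:convergence}, and their analytic extension in Section~\ref{sec:extension}. Section~\ref{sec:genus two} contains the counterexample in genus two.

\section{Notation and conventions}
\label{sec:notation}

We work over $\CC$ and follow \cite{LL} for vertex operator algebras. Throughout, $V=\coprod_{n\geq0}V_{(n)}$ has central charge $c$ and satisfies $V_{(0)}=\CC\one$. We assume that $V$ is \emph{strongly finitely generated}. That is, there is a finite set $\cA$ of homogeneous vectors of positive weight such that $V$ is spanned by
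\begin{equation}\label{eq:strong}
a^1_{-j_1}\cdots a^p_{-j_p}\one,\qquad p\geq0,\quad a^l\in\cA,\quad j_l\geq1 .
\end{equation}
Here $Y(u,x)=\sum_nu_nx^{-n-1}$. We write $\Delta_a=\wt a$ and $\Delta=\max_{a\in\cA}\Delta_a$. For homogeneous $u$, the mode
\[
u\md{m}=u_{\wt u-1-m}
\]
raises weights by $m$.

A \emph{module} means a grading-restricted generalized $V$-module. Thus $W=\coprod_{h\in\CC}W_{[h]}$, where the generalized $L(0)$-eigenspaces $W_{[h]}$ are finite dimensional and $W_{[h-n]}=0$ for all sufficiently large integers $n$. Suppose that $W$ is finitely generated. Its weights then lie in finitely many cosets of $\ZZ$. Measuring weights from the lowest one in each coset gives a grading
\[
W=\coprod_{n\geq0}W(n),\qquad \dim W(n)<\infty,\qquad u\md{m}W(n)\subseteq W(n+m).
\]
We call $n$ the \emph{level}, and write $\lev w=n$ for $w\in W(n)$. A finite direct sum of such modules is given the direct sum grading. We set $W(\leq n)=\coprod_{l\leq n}W(l)$ and $\overline W=\prod_nW(n)$. We denote the projection onto $W(n)$ by $P_n$, and put $\bd=\sum_nnP_n$. The operator
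\[
H=L(0)-\bd
\]
preserves levels and commutes with the action of $V$. It is annihilated by a non-zero polynomial, because $W$ is finitely generated.

For a module $X$, let $C_1(X)$ be the span of the vectors $u_{-1}x$ with $\wt u>0$ and $x\in X$. We call $X$ \emph{$C_1$-cofinite} if $\dim X/C_1(X)<\infty$. By induction on weight, such a module is generated by a graded complement of $C_1(X)$. In particular, it is finitely generated.

Intertwining operators are allowed to be logarithmic, as in Part II of \cite{HLZ}. We write $q_z=e^{2\pi\iu z}$, and we always take $\log q_z=2\pi\iu z$ and $\log1=0$. If $\cY$ has type $\type{X}{W_1}{W_0}$, then $\cY(y,1)$ maps $W_1$ to $\overline{W_0}$, and
\begin{equation}\label{eq:conjugation}
\cY(q_z^{L(0)}y,q_z)=q_z^{L(0)}\cY(y,1)q_z^{-L(0)} .
\end{equation}

The letter $C$ denotes a constant, at least $2$, which may increase from one occurrence to the next.

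\section{Norms on finitely generated and $C_1$-cofinite modules}
\label{sec:norms}

The spanning arguments in this section are standard; see \cite{KL}. We need versions that keep track of the sizes of coefficients. A \emph{monomial} is a possibly empty product $\mu=a^1_{i_1}\cdots a^p_{i_p}$ with $a^l\in\cA$ and $i_l\in\ZZ$. Its \emph{degree} is $\deg\mu=\sum_l\Delta_{a^l}$.

If $u$ is the vector \eqref{eq:strong}, then $Y(u,x)$ is an iterated normal-ordered product of derivatives of the fields $Y(a^l,x)$. Hence each mode of $u$ is a sum of monomials of degree at most $\wt u$, and only finitely many of them act non-trivially on a given vector. Each of these monomials is a product of $a^1_{i_1},\dots,a^p_{i_p}$ in which the modes of negative index stand to the left of the others. Its coefficient is
\begin{equation}\label{eq:normal coefficient}
\prod_{l=1}^p\binom{-i_l-1}{j_l-1}.
\end{equation}

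\begin{lemma}\label{lem:commutator}
Let $W$ be a finitely generated module, $w\in W(n)$, $a,b\in\cA$ and $i,j\in\ZZ$. Then $[a_i,b_j]w=\sum_\mu c_\mu\,\mu w$ for finitely many monomials $\mu$ of degree less than $\Delta_a+\Delta_b$.

Suppose also that $L\geq n+2\Delta$, that $0\leq i\leq L+\Delta$, and that $[a_i,b_j]w$ has level at most $L$. Then we can arrange that $\sum_\mu|c_\mu|\leq L^C$, where $C$ depends only on $V$ and $\cA$, and that the level remains in $[0,L]$ as the factors of each $\mu$ are applied to $w$.
\end{lemma}

\begin{proof}
We have $[a_i,b_j]=\sum_{s\geq0}\binom is(a_sb)_{i+j-s}$. Express the finitely many non-zero vectors $a_sb$ once and for all in terms of the vectors \eqref{eq:strong}. Since $\wt a_sb<\Delta_a+\Delta_b$, the first statement follows.

In each resulting monomial, the modes of non-negative index act first, and they never take the level above $n+2\Delta$. Each of the remaining modes raises the level. So a monomial that does not annihilate $w$ keeps the level in $[0,L]$, and its indices have absolute value at most $L+\Delta$. It has fewer than $2\Delta$ factors. Therefore the number of monomials, the numbers \eqref{eq:normal coefficient} and the numbers $\binom is$ are all at most $L^C$.
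\end{proof}

\begin{lemma}\label{lem:spanning}
Let $W$ be a module generated by $W(\leq n_0)$, and fix a homogeneous basis of $W(\leq n_0)$. Then $W$ is spanned by the vectors
\begin{equation}\label{eq:W words}
a^1\md{m_1}\cdots a^p\md{m_p}b,\qquad p\geq0,\quad a^l\in\cA,\quad m_l\geq1,
\end{equation}
with $b$ in this basis. Moreover, $\dim W(n)\leq e^{C\sqrt{n+1}}$.
\end{lemma}

\begin{proof}
Monomials applied to $W(\leq n_0)$ span a submodule, which must be $W$. By Lemma~\ref{lem:commutator} and induction on degree, we may put their factors in any prescribed order. Place the modes $a\md m$ with $m\leq0$ on the right, where they preserve $W(\leq n_0)$. This gives \eqref{eq:W words}, with the factors in a fixed order. The number of such ordered products that raise the level by at most $n$ is the number of $|\cA|$-colored partitions of integers at most $n$. This number is at most $e^{C\sqrt{n+1}}$.
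\end{proof}

\begin{definition}
For $W$ as in Lemma~\ref{lem:spanning} and $w\in W$, let $\|w\|$ be the least possible sum of the absolute values of the coefficients in an expression of $w$ as a linear combination of the vectors \eqref{eq:W words}.
\end{definition}

There are finitely many expressions \eqref{eq:W words} of each level, so this is a norm. It satisfies
\begin{equation}\label{eq:W norm}
\|w\|=\sum_n\|P_nw\|,\qquad \|a\md mw\|\leq\|w\|\quad\text{for }a\in\cA,\ m\geq1.
\end{equation}
On the inserted modules we need norms that also control the non-negative modes.

\begin{lemma}\label{lem:X norm}
Let $X$ be a $C_1$-cofinite module with $X(n)\subseteq C_1(X)$ for all $n>n_0$. Fix a norm $|\cdot|$ on $X(\leq n_0+1)$. There are norms $\|\cdot\|_M$ on $X$, indexed by the integers $M\geq2$, and a constant $C$ independent of $M$, with the following properties.
\begin{enumerate}
\item[(i)] If $x\in X(n)$ and $n>n_0$, then $x=\sum_{a\in\cA}\sum_{j\geq1}a_{-j}x_{a,j}$ for some $x_{a,j}\in X(n-\Delta_a-j+1)$ with $\sum_{a,j}\|x_{a,j}\|_M\leq\|x\|_M$.
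\item[(ii)] If $a\in\cA$, $i\geq0$, and $x$ and $a_ix$ are homogeneous of level at most $M$, then $\|a_ix\|_M\leq M^C\|x\|_M$.
\item[(iii)] If $x\in X(\leq n_0+1)$, then $M^{-C}|x|\leq\|x\|_M\leq M^C|x|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j,l\geq1$, the iterate formula expresses $(a_{-j}u)_{-l}$ as a sum of multiples of $a_{-j-i}u_{-l+i}$ and $u_{-j-l-i}a_i$ with $i\geq0$. The latter vanish when $u=\one$. Induction on $p$ in \eqref{eq:strong} therefore gives $C_1(X)\subseteq\sum_{a\in\cA,\,j\geq1}a_{-j}X$. By induction on level, $X$ is spanned by the \emph{words}
\[
v=a^1_{-j_1}\cdots a^p_{-j_p}b,\qquad a^l\in\cA,\quad j_l\geq1,
\]
where $b$ runs over a fixed homogeneous basis of $X(\leq n_0)$. Put $\deg v=\sum_l\Delta_{a^l}+\lev b$, so that $\deg v\leq\lev v$. For a number $\sigma\geq1$ to be chosen, define the \emph{cost} of a linear combination $\sum c_vv$ to be $\sum|c_v|\sigma^{\deg v}$. Let $\|x\|_M$ be the least cost of an expression for $x$.

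Grouping the words in an optimal expression by their leftmost factor proves (i). There are finitely many words of level at most $n_0+1$, so (iii) holds as long as $\sigma\leq M^C$.

Put $L=M+2\Delta(M+\Delta)$. We choose $\sigma$ so that the following holds. \emph{If $v$ is a word, $a\in\cA$ and $i\in\ZZ$, and if $e=\deg v+\Delta_a$ satisfies
\begin{equation}\label{eq:induction range}
\max(\lev v,\lev a_iv)+2\Delta e\leq L,
\end{equation}
then $a_iv$ is a combination of words of degree at most $e$, of cost at most $\sigma^e$.} Condition \eqref{eq:induction range} holds when both levels are at most $M$. So this will prove (ii), provided that $\sigma\leq M^C$.

We use induction on $e$. If $i<0$, then $a_iv$ is a word. If $i\geq\lev v+\Delta$, then $a_iv=0$. Otherwise, write $v_l=a^{l+1}_{-j_{l+1}}\cdots a^p_{-j_p}b$ and
\[
a_iv=a^1_{-j_1}\cdots a^p_{-j_p}a_ib+\sum_{l=1}^pa^1_{-j_1}\cdots a^{l-1}_{-j_{l-1}}[a_i,a^l_{-j_l}]v_l .
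\]
Only finitely many of the vectors $a_ib$ with $i\geq0$ are non-zero, and $\lev a_ib\leq\lev b+\Delta_a-1$. So the first term is a combination of words of degree at most $e-1$, of cost at most $C\sigma^{e-1}$.

Expand each commutator by Lemma~\ref{lem:commutator}, using the bound $L'=\max(\lev v,\lev a_iv)+2\Delta$. We have $L'+2\Delta(e-1)\leq L$, and each monomial $\mu$ that occurs satisfies $\deg\mu+\deg v_l\leq e-1$. We may therefore apply the induction hypothesis to the factors of $\mu$ one at a time. This writes $\mu v_l$ as a combination of words of degree at most $\deg\mu+\deg v_l$, of cost at most $\sigma^{\deg\mu+\deg v_l}$. Hence the $l$-th term involves words of degree at most $e-1$ and has cost at most $L^C\sigma^{e-1}$.

Since $p\leq L$, the total cost is at most $(C+L^{C+1})\sigma^{e-1}$, with $C$ independent of $\sigma$, $e$ and $M$. We take $\sigma=C+L^{C+1}$.
\end{proof}

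\section{Differential equations for products of $k$ intertwining maps}
\label{sec:DEs}

In this section, $X$ is a $C_1$-cofinite module and $W$ is a finitely generated module. We allow each factor of our products to carry several insertions. One insertion suffices for Section~\ref{sec:convergence}, and the general case is used in Section~\ref{sec:extension}. A superscript $(p)$ means that an operator acts on the $p$-th tensor factor.

\begin{definition}
Let $t=(t_1,\dots,t_N)$ consist of distinct non-zero complex numbers. An \emph{intertwining map at $t$} is a linear map $\Phi:X^{\otimes N}\to\Hom(W,\overline W)$ such that
\begin{equation}\label{eq:Jacobi}
\sum_nf^\infty_n\,u_n\Phi(y)-\sum_nf^0_n\,\Phi(y)u_n=\sum_{p=1}^N\sum_nf^{t_p}_n\,\Phi(u_n^{(p)}y)
\end{equation}
for all $u\in V$, $y\in X^{\otimes N}$ and $f\in\CC[\zeta^{\pm1},(\zeta-t_1)^{-1},\dots,(\zeta-t_N)^{-1}]$. Here $\sum f_n^\infty\zeta^n$, $\sum f^0_n\zeta^n$ and $\sum f^{t_p}_n(\zeta-t_p)^n$ are the Laurent expansions of $f$ at $\infty$, $0$ and $t_p$.
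\end{definition}

This is the residue form of the Jacobi identity for the intertwining maps of \cite{HLZ}. In particular, if $\cY$ is an intertwining operator of type $\type XWW$, then $\cY(\cdot,1)$ is an intertwining map at the single point $1$.

Fix an intertwining map $\Phi$. For homogeneous $a\in V$, the choice $f=\zeta^{\Delta_a-1-m}$ gives
\begin{equation}\label{eq:commutator}
[a\md m,\Phi(y)]=\Phi(T_{a,m}y),\qquad
T_{a,m}=\sum_{p=1}^N\sum_{i\geq0}\binom{\Delta_a-1-m}{i}t_p^{\Delta_a-1-m-i}a_i^{(p)} .
\end{equation}
For the conformal vector, $T_{\omega,0}=\sum_p(L(0)+t_pL(-1))^{(p)}$.

It is convenient to absorb the operator $H=L(0)-\bd$ on $W$ into $X$. Choose a non-constant polynomial $\chi$ with $\chi(H)=0$. The algebra $Q=\CC[h,h']/(\chi(h),\chi(h'))$ acts on $\Hom(W,\overline W)$, with $h$ and $h'$ acting as left and right multiplication by $H$. The module $Q\otimes X$ is a finite direct sum of copies of $X$. The formula
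\[
\Phi\big((g_1\otimes x_1)\otimes\cdots\otimes(g_N\otimes x_N)\big)=g_1\cdots g_N\,\Phi(x_1\otimes\cdots\otimes x_N)
\]
extends $\Phi$ to an intertwining map on $(Q\otimes X)^{\otimes N}$. \emph{From now on we replace $X$ by $Q\otimes X$.} Multiplying $\Phi(y)$ on either side by a polynomial in $H$ then amounts to changing $y$ without changing the levels of its factors. Moreover,
\begin{equation}\label{eq:d bracket}
[\bd,\Phi(y)]=\Phi(Dy),\qquad D=\sum_{p=1}^N\Big(L(0)+t_pL(-1)+\frac{h'-h}{N}\Big)^{(p)} .
\end{equation}

We assume that
\begin{equation}\label{eq:range}
0<r<\alpha\leq|t_p|\leq1,\qquad |t_p-t_{p'}|\geq\delta>0\quad\text{for }p\neq p'.
\end{equation}
Choose $\theta\in(0,1)$ with $r<\alpha\theta^2$. Let $n_0\geq1$ be any integer large enough for Lemmas~\ref{lem:spanning} and \ref{lem:X norm} to apply to $W$ and $X$. Until Theorem~\ref{thm:uniform}, constants depend only on $V,X,W,N,n_0,r,\alpha,\delta$ and the choices made above. They do not depend on $t$, on $\Phi$, or on the integers $k,M,n,i,j,m$ that appear below.

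On the circle $|\zeta-t_p|=\alpha(1-\theta)$ we have $\alpha\theta\leq|\zeta|\leq\theta^{-1}$. By Cauchy's inequality, the coefficient of $a_i^{(p)}$ in $T_{a,m}$, for $a\in\cA$, has absolute value at most
\begin{equation}\label{eq:T bound}
C^{i+1}(\alpha\theta)^{-m}\quad\text{if }m\geq0,\qquad C^{i+1}\theta^{-|m|}\quad\text{if }m\leq0 .
\end{equation}

Next, let $a\in\cA$ and $j\geq1$. Let $f$ be $(\zeta-t_p)^{-j}$ minus its Taylor polynomial of degree $\Delta_a-2$ at $0$; nothing is subtracted if $\Delta_a=1$. Then $\zeta^{1-\Delta_a}f$ has its only pole at $t_p$ and vanishes at $\infty$. Write its expansions at $\infty$ and $0$ as $\sum_{m\geq1}\lambda^+_m\zeta^{-m}$ and $\sum_{m\geq0}\lambda^-_m\zeta^m$. Equation \eqref{eq:Jacobi} becomes
\begin{equation}\label{eq:iterate}
\Phi(a^{(p)}_{-j}y)=\sum_{m\geq1}\lambda^+_m\,a\md m\Phi(y)-\sum_{m\geq0}\lambda^-_m\,\Phi(y)a\md{-m}-\sum_{p'=1}^N\sum_{i\geq0}f_i^{t_{p'}}\Phi(a_i^{(p')}y).
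\end{equation}
We have $|\zeta^{1-\Delta_a}f|\leq C^j$ on the circles $|\zeta|=\theta^{-1}$ and $|\zeta|=\alpha\theta$. Cauchy's inequality on these circles, and on circles of radius $\delta/2$ about the points $t_{p'}$, gives
\begin{equation}\label{eq:iterate bound}
|\lambda^+_m|\leq C^j\theta^{-m},\qquad|\lambda^-_m|\leq C^j(\alpha\theta)^{-m},\qquad|f_i^{t_{p'}}|\leq C^{i+j}.
\end{equation}

For $k\geq1$, $\by=y_1\otimes\cdots\otimes y_k\in(X^{\otimes N})^{\otimes k}$ and $w\in W$, we study the formal series
\begin{equation}
G(\by;w)=q_1^{\bd}\Phi(y_1)q_2^{\bd}\Phi(y_2)\cdots q_k^{\bd}\Phi(y_k)w\in W[[q_1,\dots,q_k]].
\end{equation}
Its coefficient of $q^\nu=q_1^{\nu_1}\cdots q_k^{\nu_k}$ is $P_{\nu_1}\Phi(y_1)\cdots P_{\nu_k}\Phi(y_k)w$. For a series $F=\sum F_\nu q^\nu$ with coefficients in $W$ or in $\CC$, and for $0\leq S\leq\infty$, put
\[
\|F\|_{\leq S}=\sum_{|\nu|\leq S}r^{|\nu|}\|F_\nu\|,\qquad|\nu|=\nu_1+\dots+\nu_k .
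\]
If $g$ is a scalar series, then $\|gF\|_{\leq S}\leq\|g\|_{\leq\infty}\|F\|_{\leq S}$.

We number the $Nk$ factors $X$ by $s=1,\dots,Nk$. A superscript $[l]$ means that an operator on $X^{\otimes N}$ acts on $y_l$. The next lemma is a quantitative form of the relations used in \cite{H1,Tan}.

\begin{lemma}\label{lem:relations}
For $a\in\cA$, $j\geq1$, $1\leq s\leq Nk$ and $w\in W(\leq n_0)$, we have
\[
G(a^{(s)}_{-j}\by;w)=\sum_{m\geq1}\varphi_m\,a\md mG(\by;w)+\sum_{m=0}^{n_0}\psi_m\,G(\by;a\md{-m}w)+\sum_{s'=1}^{Nk}\sum_{i\geq0}\gamma_{s',i}\,G(a_i^{(s')}\by;w),
\]
where $\varphi_m,\psi_m,\gamma_{s',i}\in\CC[[q_1,\dots,q_k]]$ satisfy
\[
\sum_m\|\varphi_m\|_{\leq\infty}\leq C^j,\qquad\|\psi_m\|_{\leq\infty}\leq C^j,\qquad\|\gamma_{s',i}\|_{\leq\infty}\leq C^{i+j}.
\]
\end{lemma}

\begin{proof}
Suppose that the $s$-th factor belongs to $y_l$, and apply \eqref{eq:iterate} to $\Phi(y_l)$. We move the resulting modes to the ends of the product, using \eqref{eq:commutator} and $q^{\bd}a\md m=q^ma\md mq^{\bd}$. A mode $a\md m$ immediately to the left of $\Phi(y_l)$ produces
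\[
(q_1\cdots q_l)^m\,a\md mG(\by;w)-\sum_{l'<l}(q_{l'+1}\cdots q_l)^m\,G(T^{[l']}_{a,m}\by;w).
\]
A mode $a\md{-m}$ immediately to the right of $\Phi(y_l)$ produces
\[
(q_{l+1}\cdots q_k)^m\,G(\by;a\md{-m}w)+\sum_{l'>l}(q_{l+1}\cdots q_{l'})^m\,G(T^{[l']}_{a,-m}\by;w).
\]
The bounds for $\varphi_m$ and $\psi_m$, and for $\gamma_{s',i}$ with $s'$ belonging to $y_l$, follow from \eqref{eq:iterate bound}. For any other $s'$, the $m$-th term contains at least one factor $q_{l''}^m$. So \eqref{eq:T bound} and \eqref{eq:iterate bound} give
\[
\|\gamma_{s',i}\|_{\leq\infty}\leq C^{i+j+1}\sum_{m\geq0}\Big(\frac{r}{\alpha\theta^2}\Big)^m .\qedhere
\]
\end{proof}

By a \emph{tensor} we now mean $\by=x_1\otimes\cdots\otimes x_{Nk}$ with each $x_s\in X$ homogeneous in level. Its level is $\sum_s\lev x_s$. We call it \emph{basic} if $\lev x_s\leq n_0$ for all $s$, and in that case we put $|\by|=\prod_s|x_s|$. For an integer $M\geq2$, define
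\[
\rho=(kM)^{C_0},\qquad[\by]_M=\rho^{\lev\by}\prod_s\|x_s\|_M,
\]
where the constant $C_0$ is fixed in the next proof. Let $K_k(S)$ and $K_{k,M}(S)$ be the least numbers such that
\[
\|G(\by;w)\|_{\leq S}\leq K_k(S)\,|\by|\,\|w\|\qquad\text{and}\qquad\|G(\by;w)\|_{\leq S}\leq K_{k,M}(S)\,[\by]_M\|w\|
\]
for all basic $\by$ and all $w\in W(\leq n_0)$. They are finite when $S$ is finite. By Lemma~\ref{lem:X norm}(iii), basic tensors satisfy
\begin{equation}\label{eq:comparison}
(kM)^{-Ck}|\by|\leq[\by]_M\leq(kM)^{Ck}|\by|.
\end{equation}
Hence $K_k(S)$ and $K_{k,M}(S)$ differ by a factor of at most $(kM)^{Ck}$.

\begin{lemma}\label{lem:reduction}
If $C_0$ is large enough, then
\[
\|G(\by;w)\|_{\leq S}\leq K_{k,M}(S)\,[\by]_M\|w\|
\]
for all tensors $\by$ of level at most $M$, all $w\in W(\leq n_0)$ and all $S$.
\end{lemma}

\begin{proof}
We use induction on $\lev\by$. There is nothing to prove for a basic tensor. Otherwise, some $x_s$ has level greater than $n_0$. Lemma~\ref{lem:X norm}(i) then gives tensors $\by_{a,j}$ with
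\[
\by=\sum_{a,j}a^{(s)}_{-j}\by_{a,j},\qquad\sum_{a,j}\rho^{\Delta_a+j-1}[\by_{a,j}]_M\leq[\by]_M .
\]
The tensors $\by_{a,j}$ and $a_i^{(s')}\by_{a,j}$ have levels $\lev\by-\Delta_a-j+1$ and $\lev\by-i-j$, so the induction hypothesis applies to them. By Lemma~\ref{lem:X norm}(ii),
\begin{equation}\label{eq:mode on tensor}
[a_i^{(s')}\by']_M\leq M^C\rho^{\Delta_a-1-i}[\by']_M
\end{equation}
whenever both tensors have level at most $M$. The modes $a\md{-m}$ with $m\geq0$ have norm at most $C$ on $W(\leq n_0)$. Lemma~\ref{lem:relations} and \eqref{eq:W norm} now show, for $\rho\geq2C$, that
\begin{align*}
\|G(a^{(s)}_{-j}\by_{a,j};w)\|_{\leq S}
&\leq K_{k,M}(S)[\by_{a,j}]_M\|w\|\Big(C^j+NkM^C\sum_{i\geq0}C^{i+j}\rho^{\Delta_a-1-i}\Big)\\
&\leq K_{k,M}(S)\,\rho^{\Delta_a+j-1}[\by_{a,j}]_M\|w\|\,(C/\rho)^j\,(1+2NkM^C).
\end{align*}
The constant $C$ here is independent of $C_0$. Choose $C_0$ so that $\rho\geq2C(1+2NkM^C)$ for all $k\geq1$ and $M\geq2$, and sum over $a$ and $j$.
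\end{proof}

Let $E=\sum_lq_l\frac{\partial}{\partial q_l}$. The operator $q_l\frac{\partial}{\partial q_l}$ inserts $\bd$ to the left of $\Phi(y_l)$. Moving it to the right by \eqref{eq:d bracket}, we obtain the differential equation
\begin{equation}\label{eq:DE}
E\,G(\by;w)=\sum_{l=1}^kl\,G(D^{[l]}\by;w)+k\,G(\by;\bd w).
\end{equation}
Together with Lemma~\ref{lem:relations}, this is a system for the basic tensors with a regular singular point at $q=0$. We use it to bound the whole series by its terms of degree at most a power of $k$.

\begin{proposition}\label{prop:DE}
We have $K_k(\infty)\leq(k+1)^{Ck}K_k\big((k+1)^C\big)$. In particular, $K_k(\infty)<\infty$.
\end{proposition}

\begin{proof}
Take $M=Nkn_0+1$, and let $\by$ be basic. Then $D^{[l]}\by$ is a sum of $2N$ tensors $\by'$ of level at most $M$. Each differs from $\by$ in one factor, so $[\by']_M\leq\rho M^C[\by]_M$ by Lemma~\ref{lem:X norm}(iii). Equation \eqref{eq:DE} and Lemma~\ref{lem:reduction} give
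\[
\|E\,G(\by;w)\|_{\leq S}\leq B\,K_{k,M}(S)\,[\by]_M\|w\|,\qquad B=(k+1)^C,
\]
for $w\in W(\leq n_0)$. Since $Eq^\nu=|\nu|q^\nu$, every series $F$ satisfies
\[
\|F\|_{\leq S}\leq\|F\|_{\leq2B}+\frac1{2B}\|EF\|_{\leq S}.
\]
Hence $K_{k,M}(S)\leq K_{k,M}(2B)+\frac12K_{k,M}(S)$. For finite $S$ we may subtract the last term. Letting $S\to\infty$, we get $K_{k,M}(\infty)\leq2K_{k,M}(2B)$. Now apply \eqref{eq:comparison}.
\end{proof}

We next allow the vector $w$ to have arbitrary level.

\begin{lemma}\label{lem:in state}
For all $n\geq0$, all basic $\by$ and all $w\in W(\leq n)$,
\[
\|G(\by;w)\|_{\leq\infty}\leq(n+k+1)^{C(n+k)}K_k(\infty)\,|\by|\,\|w\| .
\]
\end{lemma}

\begin{proof}
Take $M=Nkn_0+\Delta n+1$. By \eqref{eq:commutator}, for $m\geq1$,
\[
G(\by;a\md mw')=(q_1\cdots q_k)^m\,a\md mG(\by;w')-\sum_{l=1}^k(q_{l+1}\cdots q_k)^m\,G(T^{[l]}_{a,m}\by;w').
\]
Let $w$ be a vector \eqref{eq:W words} of level at most $n$, so that $p\leq m_1+\dots+m_p\leq n$. We apply this identity $p$ times. Each application raises the level of the tensor by less than $\Delta$, so all tensors that occur have level at most $M$. By \eqref{eq:W norm}, \eqref{eq:T bound} and \eqref{eq:mode on tensor}, removing $a\md m$ costs a factor of at most
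\[
1+NkM^C(\alpha\theta)^{-m}\sum_{i\geq0}C^{i+1}\rho^{\Delta_a-1-i}\leq(\alpha\theta)^{-m}(kM)^C
\]
when tensors are measured by $[\,\cdot\,]_M$. At the end we apply Lemma~\ref{lem:reduction}, using $\|b\|\leq1$. This gives
\[
\|G(\by;w)\|_{\leq\infty}\leq(\alpha\theta)^{-n}(kM)^{Cn}K_{k,M}(\infty)[\by]_M .
\]
The lemma follows from \eqref{eq:comparison} and the definition of $\|w\|$.
\end{proof}

\begin{theorem}[A genus-zero estimate uniform in the number of insertions]\label{thm:uniform}
There is a constant $C$ such that, for all $k\geq1$ and $n\geq0$, all basic $\by=y_1\otimes\cdots\otimes y_k$ and all $w\in W(\leq n)$,
\[
\sum_\nu r^{|\nu|}\,\|P_{\nu_1}\Phi(y_1)\cdots P_{\nu_k}\Phi(y_k)w\|\leq e^{(k+1)^C}(n+k+1)^{C(n+k)}\,|\by|\,\|w\| .
\]
A single $C$ works for a family of pairs $(t,\Phi)$ satisfying \eqref{eq:range}, provided that each matrix coefficient of $\Phi$ is bounded on the family.
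\end{theorem}

\begin{proof}
By Proposition~\ref{prop:DE} with $k=1$, the number $K_1(\infty)$ is bounded in terms of finitely many matrix coefficients of $\Phi$. These can be chosen independently of $t$ and $\Phi$. From now on, constants may also depend on a bound for them. Lemma~\ref{lem:in state} with $k=1$ gives
\[
\sum_{n'}r^{n'}\|P_{n'}\Phi(y)w\|\leq(n+2)^{C(n+1)}\,|y|\,\|w\|
\]
for basic $y$ and $w\in W(\leq n)$. Applying this $k$ times, we get $K_k(S)\leq(S+2)^{C(S+1)k}$ for $S\geq n_0$. Substituting into Proposition~\ref{prop:DE} gives $K_k(\infty)\leq e^{(k+1)^C}$. The theorem now follows from Lemma~\ref{lem:in state}.
\end{proof}

\section{Convergence of $q$-traces}
\label{sec:convergence}

We first keep the setting of Section~\ref{sec:DEs}. Since $n_0$ may be taken as large as we like, any finitely many given tensors may be assumed to be basic.

\begin{proposition}\label{prop:eigenvalues}
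Fix $\ell\geq1$ and $r<\alpha$. For a basic tensor $\by=y_1\otimes\cdots\otimes y_\ell$ and levels $n_1,\dots,n_\ell$, consider the endomorphism
\[
A=P_{n_1}\Phi(y_1)P_{n_2}\Phi(y_2)\cdots P_{n_\ell}\Phi(y_\ell)
\]
of $W(n_1)$. Its eigenvalues and its trace have absolute value at most $C\,r^{-(n_1+\dots+n_\ell)}|\by|$. The constant is independent of $\by$ and $n_1,\dots,n_\ell$, and it is uniform in families as in Theorem~\ref{thm:uniform}.
\end{proposition}

\begin{proof}
We may assume that $|\by|=1$. Write $n=n_1$ and $\Sigma=n_1+\dots+n_\ell$. Choose $r'\in(r,\alpha)$, and let $C'\geq2$ be the constant of Theorem~\ref{thm:uniform} for $r'$. Let $w\in W(n)$ be an eigenvector of $A$ with eigenvalue $\lambda$. For each integer $\kappa\geq1$, the vector $\lambda^\kappa w=A^\kappa w$ is a coefficient of $G(\by^{\otimes\kappa};w)$ of total degree $\kappa\Sigma$. Theorem~\ref{thm:uniform} with $k=\kappa\ell$ therefore gives
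\[
|\lambda|\leq(r')^{-\Sigma}\exp\Big(\frac{(\kappa\ell+1)^{C'}+C'(n+\kappa\ell)\log(n+\kappa\ell+1)}{\kappa}\Big).
\]
Take $\kappa=\lceil(n+1)^{1/C'}\rceil$. The exponent is then $O\big((n+1)^{1-1/C'}\log(n+2)\big)$, which is $o(n)$. By Lemma~\ref{lem:spanning}, $A$ has $e^{o(n)}$ eigenvalues, counted with multiplicity. So $|\lambda|$ and $|\Tr A|$ are at most $(r')^{-\Sigma}e^{o(n)}$. Finally, $e^{o(n)}\leq C(r'/r)^n\leq C(r'/r)^\Sigma$.
\end{proof}

Now let $X_1,\dots,X_N$ and $W_0,\dots,W_N$ be modules with $W_N=W_0$. Let $\cY_p$ be an intertwining operator of type $\type{X_p}{W_p}{W_{p-1}}$ and let $y_p\in X_p$, for $p=1,\dots,N$. The \emph{$q$-trace} of their product is the multi-series
\begin{equation}\label{eq:trace}
F(z_1,\dots,z_N;\tau)=\Tr_{W_0}\cY_1(q_{z_1}^{L(0)}y_1,q_{z_1})\cdots\cY_N(q_{z_N}^{L(0)}y_N,q_{z_N})\,q_\tau^{L(0)-c/24},
\end{equation}
summed over the weights of $W_1,\dots,W_N$. The geometrically modified operators of \cite{H2} differ from these only by applying a fixed invertible operator to each $y_p$.

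\begin{theorem}[Convergence of $q$-traces of products of $N$ intertwining operators]\label{thm:main}
Let $V$ be a strongly finitely generated vertex operator algebra of CFT type. Suppose that $X_1,\dots,X_N$ are $C_1$-cofinite and that $W_1,\dots,W_N$ are finitely generated. Then \eqref{eq:trace} converges absolutely and locally uniformly in the region
\begin{equation}\label{eq:chamber}
\im z_1<\cdots<\im z_N<\im z_1+\im\tau .
\end{equation}
In particular, it defines an analytic function in the region $1>|q_{z_1}|>\cdots>|q_{z_N}|>|q_\tau|>0$.
\end{theorem}

\begin{proof}
Put $z_0=z_N-\tau$ and $q_p=q_{z_p-z_{p-1}}$ for $p=1,\dots,N$. The region \eqref{eq:chamber} is given by $|q_p|<1$ for all $p$. By \eqref{eq:conjugation},
\begin{equation}\label{eq:cyclic}
F=q_\tau^{-c/24}\sum_{n_1,\dots,n_N\geq0}q_1^{n_1}\cdots q_N^{n_N}\,
\Tr_{W_0(n_1)}P_{n_1}q_1^H\cY_1(y_1,1)\cdots P_{n_N}q_N^H\cY_N(y_N,1).
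\end{equation}
Each $q_p^H$ is a polynomial in $H$ of bounded degree, whose coefficients are entire functions of $z_p-z_{p-1}$. Let $X=\bigoplus_pX_p$ and $W=\bigoplus_{p=1}^NW_p$. Extend each $\cY_p$ by zero, and let $\Phi=\sum_p\cY_p(\cdot,1)$. This is an intertwining map at the single point $1$, so we may take $\alpha=1$.

After absorbing $H$ into $X$ as in Section~\ref{sec:DEs}, the series \eqref{eq:cyclic} is a finite sum of entire functions times power series in $q_1,\dots,q_N$. The coefficients of these power series are traces of the kind in Proposition~\ref{prop:eigenvalues}, with $\ell=N$. They are therefore $O(r^{-(n_1+\dots+n_N)})$ for every $r<1$.
\end{proof}

The module $V$ is $C_1$-cofinite, since $u=u_{-1}\one$. We obtain in particular the convergence of Zhu's trace functions.

\begin{corollary}
Let $V$ be a strongly finitely generated vertex operator algebra of CFT type, and let $W$ be a finitely generated module. For all homogeneous $v\in V$, the series $\Tr_Wv\md0q_\tau^{L(0)-c/24}$ converges absolutely on the whole upper half-plane. \qed
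\end{corollary}

\begin{remark}
If $V$ is strongly generated in weight one, then every finitely generated module is $C_1$-cofinite by Lemma~\ref{lem:spanning}. So, for an affine vertex operator algebra at any non-critical level, Theorems~\ref{thm:main} and \ref{thm:extension} apply to all intertwining operators among finitely generated modules. For Virasoro and principal $W$-algebras, the modules in the loop in Theorem~\ref{thm:main} may be arbitrary highest weight modules.
\end{remark}

\section{Analytic extension of $q$-traces}
\label{sec:extension}

We keep the hypotheses of Theorem~\ref{thm:main}. Put $t_p=q_{z_p}$, and define
\begin{align*}
\mathcal{U}&=\{z\in\CC^N:z_p-z_{p'}\notin\ZZ\text{ for }p\neq p'\},\\
\mathcal{S}&=\{(z,\tau):z\in\mathcal{U},\ |\im(z_p-z_{p'})|<\im\tau\text{ for all }p,p'\},\\
\Omega&=\{(z,\tau):\im\tau>0,\ z_p-z_{p'}\notin\ZZ+\ZZ\tau\text{ for }p\neq p'\}.
\end{align*}
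The first lemma is the usual genus-zero argument \cite{H1,Tan}. We include it because the modules $W_p$ need not be $C_1$-cofinite.

\begin{lemma}\label{lem:genus zero}
The matrix coefficients of
\[
\Phi_z(x_1\otimes\cdots\otimes x_N)=\cY_1(x_1,t_1)\cdots\cY_N(x_N,t_N)
\]
converge absolutely when $\im z_1<\cdots<\im z_N$, and continue analytically along every path in $\mathcal{U}$. Every branch, extended by zero to $(\bigoplus_pX_p)^{\otimes N}$, is an intertwining map at $t$.
\end{lemma}

\begin{proof}
Absolute convergence follows from \eqref{eq:conjugation} and Theorem~\ref{thm:uniform} with $k=N$. By partial fractions, it suffices to check \eqref{eq:Jacobi} for $f=\zeta^n$ and $f=(\zeta-t_p)^{-j}$. The first case is the commutator formula. In the second case, we apply the iterate formula to $\cY_p$ and the commutator formula to the other factors. This gives \eqref{eq:Jacobi} as an identity of formal series, in which powers of $t_{p'}-t_p$ are expanded in the region $|t_1|>\cdots>|t_N|$. All of these series converge absolutely there.

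Fix $n$. The coefficients in \eqref{eq:iterate} lie in the ring $\CC[t_p^{\pm1},(t_p-t_{p'})^{-1}]$. By Lemma~\ref{lem:X norm}(i), \eqref{eq:iterate} and induction on $\lev y$, each matrix coefficient of $\Phi_z(y)$ between levels at most $n$ is a combination, over this ring, of finitely many such coefficients with $y$ basic. By the $L(-1)$-derivative property, these finitely many functions satisfy a first-order linear system in every variable, with coefficients analytic on $\mathcal{U}$. A germ of a solution extends to any ball in $\mathcal{U}$ containing its base point, by solving along line segments. So it continues along every path. The identities \eqref{eq:Jacobi} persist under continuation.
\end{proof}

\begin{proposition}\label{prop:strip}
For every branch of $\Phi_z$, the series
\begin{equation}\label{eq:strip series}
\sum_{n\geq0}\Tr_{W_0(n)}P_n\Phi_z\big(q_{z_1}^{L(0)}y_1\otimes\cdots\otimes q_{z_N}^{L(0)}y_N\big)\,q_\tau^{L(0)-c/24}
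\end{equation}
converges locally uniformly on $\mathcal{S}$. Hence $F$ continues analytically along every path in $\mathcal{S}$.
\end{proposition}

\begin{proof}
Each term is unchanged when the same number is added to all of the $z_p$. This follows from \eqref{eq:conjugation} for the initial branch, and by continuation for the others. So it suffices to work near a point at which $|q_\tau|<|t_p|<1$ for all $p$. On a small compact neighborhood of this point, \eqref{eq:range} holds for some $r,\alpha,\delta$ with $|q_\tau|<r$, and each matrix coefficient of $\Phi_z$ is bounded.

After absorbing $H$, the $n$-th term is $q_\tau^n\Tr_{W_0(n)}P_n\Phi_z(y)$. Here $y$ is independent of $n$ and ranges over a bounded subset of a finite-dimensional space. By Proposition~\ref{prop:eigenvalues} with $\ell=1$, this term is uniformly $O\big((|q_\tau|/r)^n\big)$. In the region \eqref{eq:chamber}, the sum for the initial branch is $F$ by Theorem~\ref{thm:main}.
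\end{proof}

To move the points around the other cycle of the torus, we use the theorem of Huang \cite{H4} that intertwining operators among $C_1$-cofinite modules are associative. Combined with skew-symmetry, it gives \emph{commutativity} in the following form.

\begin{theorem}[\cite{H4}]\label{thm:Huang}
Let $\cY$ and $\cY'$ be composable intertwining operators among $C_1$-cofinite modules. Every branch in the region $|t_2|>|t_1|>0$ of the analytic continuation of $\cY(x_1,t_1)\cY'(x_2,t_2)$ has the form $\cY''(x_2,t_2)\cY'''(x_1,t_1)$, where $\cY''$ and $\cY'''$ are intertwining operators among $C_1$-cofinite modules that do not depend on $x_1$ and $x_2$.
\end{theorem}

The same holds for $N$ factors: \emph{when all modules are $C_1$-cofinite, every branch of $\Phi_z$ at a point with distinct $|t_p|$ is a radially ordered product of intertwining operators among $C_1$-cofinite modules.} Indeed, a generic path exchanges the order of only one adjacent pair at a time. Near such a crossing, the function has an expansion in powers and logarithms of the other $N-2$ variables. This is because the polynomial equations satisfied by its monodromy in those variables persist under continuation. The coefficients of the expansion are analytic in the crossing pair. On one side they are matrix coefficients of a product of two intertwining operators, and Theorem~\ref{thm:Huang} identifies them on the other side.

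\begin{theorem}[Analytic extension of $q$-traces]\label{thm:extension}
Let $V$ be a strongly finitely generated vertex operator algebra of CFT type. Suppose that all of the modules $X_p$ and $W_p$ are $C_1$-cofinite. Then the sum of \eqref{eq:trace} extends to a multivalued analytic function on $\Omega$.
\end{theorem}

\begin{proof}
For $m\in\ZZ^N$, write $z+m\tau=(z_p+m_p\tau)_p$. Call a germ at a point $(z,\tau)\in\Omega$ \emph{admissible} if, for some $m$ with $(z+m\tau,\tau)\in\mathcal{S}$, it is given by a series \eqref{eq:strip series} evaluated at $(z+m\tau,\tau)$. Here we allow any branch of any product, in any order, of intertwining operators among $C_1$-cofinite modules, with $y_p$ inserted at the $p$-th point. The germs of $F$ are admissible. It suffices to show that each point of $\Omega$ lies in a ball $U\subseteq\Omega$ such that every admissible germ at a point of $U$ extends to a function on $U$ with admissible germs.

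Given a point of $\Omega$, choose $m$ with $0\leq\im(z_p+m_p\tau)<\im\tau$ for all $p$. Choose a ball $U$ about it on which $(z+m\tau,\tau)\in\mathcal{S}$. Consider an admissible germ at a point of $U$, defined using some $m'\in\ZZ^N$. After moving the base point slightly, the numbers $\im z_p$ are distinct modulo $\im\tau$. By commutativity, the germ is then the $q$-trace of a radially ordered product at the points $z+m'\tau$.

By \eqref{eq:cyclic} and cyclicity of finite-dimensional traces, this $q$-trace is unchanged when the first operator is moved to the last position and its point is translated by $\tau$. Order the set $\{z_p+j\tau:1\leq p\leq N,\ j\in\ZZ\}$ by imaginary part. Each of $z+m\tau$ and $z+m'\tau$ consists of $N$ consecutive elements of this set. So finitely many such moves, or their inverses, transform $m'$ into $m$. The germ is therefore a $q$-trace at the points $z+m\tau$. By Proposition~\ref{prop:strip}, it extends to $U$ with admissible germs.
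\end{proof}

\begin{remark}
Our bound on traces comes from a bound on eigenvalues. It allows $L(0)$ to act non-semisimply, but it does not cover the pseudo-traces of \cite{M2}. We make no claim about modular invariance.
\end{remark}

\section{Divergence in genus two}
\label{sec:genus two}

Finally, we show that our hypotheses do not imply convergence in genus two. Let $V$ be simple and self-contragredient. For each $n$, choose dual bases $\{e_{n,i}\}$ and $\{e_n^i\}$ of $V_{(n)}$ for the invariant bilinear form normalized by $(\one,\one)=1$. Take two copies of the three-point function $Y(\cdot,1)$ on the sphere with punctures $0,1,\infty$. Sew $0$ to $\infty$ on each copy, and sew the two punctures $1$ to each other. The result is the genus-two partition function
\begin{equation}\label{eq:genus two}
Z_V=\sum_{n,n_1,n_2\geq0}\sum_i\big(\Tr_{V_{(n_1)}}e_{n,i}\md0\big)\big(\Tr_{V_{(n_2)}}e_n^i\md0\big)\,q_0^nq_1^{n_1}q_2^{n_2};
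\end{equation}
compare \cite{MT,CC}. The only module involved is $V$ itself, which is $C_1$-cofinite. When $V$ is $C_2$-cofinite, the series converges for small $q_0,q_1,q_2$ by \cite{Gui}.

Let $V_c$ be the universal Virasoro vertex operator algebra, which is strongly generated by $\omega$. For coprime integers $p,p'\geq2$, let $c_{p,p'}=1-6(p-p')^2/pp'$. We use the following facts from \cite{FF,Wang}. The radical of the invariant form on $V_c$ is the maximal ideal, and it is zero unless $c$ is one of the numbers $c_{p,p'}$. If $c=c_{p,p'}$, it is generated by a singular vector $v$ of weight $(p-1)(p'-1)$. The zero mode $v\md0$ acts on a Virasoro highest weight vector of weight $h$ by a polynomial in $h$ whose roots are exactly
\begin{equation}\label{eq:Kac}
\frac{(ip-jp')^2-(p-p')^2}{4pp'},\qquad0<i<p',\quad0<j<p .
\end{equation}

The proof below is a small-divisor argument in the style of Cremer \cite{Cremer}. The dependence of convergence on Diophantine properties of parameters is studied for Nekrasov's sums in \cite{LF1}.

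\begin{theorem}\label{thm:genus two}
There is a dense $G_\delta$ set of $c\in(-\infty,1)$ for which $V_c$ is simple and self-contragredient, and the terms of the power series $Z_{V_c}$ are unbounded at every point with $q_0q_1q_2\neq0$.
\end{theorem}

\begin{proof}
Use the Poincar\'e--Birkhoff--Witt basis of $(V_c)_{(n)}$. Let $\Gamma_n(c)$ be the Gram matrix, and let $f_n(c)$ be the column vector representing the functional $u\mapsto\Tr_{(V_c)_{(n)}}u\md0$. Both are polynomial in $c$. The coefficient of $(q_0q_1q_2)^n$ in \eqref{eq:genus two} is the rational function
\[
g_n(c)=f_n^{\mathsf T}\Gamma_n^{-1}f_n=\frac{f_n^{\mathsf T}\operatorname{adj}(\Gamma_n)f_n}{\det\Gamma_n}.
\]
We claim that $g_n$ has a pole at $c_{p,p'}$ when $n=(p-1)(p'-1)$.

At this value of $c$, the kernel of the symmetric matrix $\Gamma_n$ is $\CC v$. Hence $\det\Gamma_n=0$, and $\operatorname{adj}(\Gamma_n)$ is a non-zero multiple of $vv^{\mathsf T}$. The numerator is therefore a non-zero multiple of $(\Tr_{(V_c)_{(n)}}v\md0)^2$. The operator $v\md0$ maps $(V_c)_{(n)}$ into the maximal ideal, and hence into $\CC v$. So its trace is its eigenvalue on the highest weight vector $v$, which has weight $n$. The numbers \eqref{eq:Kac} are at most $(p-2)(p'-2)/4$, which is less than $n$. This eigenvalue is thus non-zero, and the claim follows.

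For $m\geq1$, consider the open set
\[
O_m=\bigcup_{n\geq m}\{c<1:\det\Gamma_n(c)\neq0,\ |g_n(c)|>n!\}.
\]
Every open interval in $(-\infty,1)$ contains infinitely many of the numbers $c_{p,p'}$, and so contains one with $(p-1)(p'-1)\geq m$. By the claim, $O_m$ is dense. By Baire's theorem, removing the countable set of all $c_{p,p'}$ from $\bigcap_mO_m$ leaves a dense $G_\delta$ set. For $c$ in this set, the invariant form on $V_c$ is non-degenerate and $|g_n(c)|>n!$ for infinitely many $n$.
\end{proof}

\begin{remark}
For these values of $c$, each of the torus one-point functions that are sewn together in \eqref{eq:genus two} converges in the whole unit disk, by Theorem~\ref{thm:main}. The divergence arises only in the last sewing, which requires the inverse of the Gram matrix. Any convergence theorem in genus two therefore needs a hypothesis beyond strong finite generation and $C_1$-cofiniteness.
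\end{remark}

\end{document}
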